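# Sharp relativistic bound on the Dirac spin-rotation effect for arbitrary rotation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirac Hamiltonian for an arbitrary axisymmetric angular velocity $\Omega(r,z)$. The spin may couple to $\Omega$, as in the Mashhoon term, or to the vorticity, as in general relativity. If the rotation speed never exceeds $v<1$, we prove that no energy lies between $-m/\gamma$ and $m/\gamma$, where $\gamma=(1-v^2)^{-1/2}$. The bound is sharp, and it is independent of the size of $\Omega$ and of its gradient. It extends to circular stationary spacetimes under a condition on their spatial geometry, and it fails if an arbitrarily slow radial flow is allowed. For Zhang's law $\Omega_0/(1+\Omega_0r)$ the spectrum fills the real line, and we determine how the gap closes with increasing angular momentum.

## 1. Introduction

**On spin in a rotating frame.** Mashhoon [1] predicted that a spin $\mathbf S$ seen from a rotating frame has the extra energy $-\boldsymbol\Omega\cdot\mathbf S$, and Hehl and Ni [2] derived this term from the Dirac equation. Rigid rotation is physical only inside the light cylinder. To pass beyond it, Zhang [3] introduced the law

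$$\Omega(r)=\frac{\Omega_0}{1+\Omega_0r}\tag{1}$$

and argued from the torsion of a boosted tetrad that the extra energy is $-\boldsymbol\Omega(r)\cdot\mathbf S$. Position-dependent couplings of this kind also appear in numerical work on rotating condensates [4] and in spin transport [5]. Minimal coupling to a metric gives instead a coupling to the vorticity [6]. The dependence of the energy operator on the tetrad is discussed in [7].

**On the energy spectrum.** These local formulas do not give the energy levels. For unbounded rigid rotation, particle and antiparticle levels cross, and the two natural vacua differ [8, 9]. A wall inside the light cylinder prevents the crossing [10–12]. The Bessel-zero estimate of Ambruș and Winstanley [10] implies the bound $m/\gamma$ for their spectral boundary condition. That argument needs $\Omega J_z$ to commute with the free Hamiltonian, which fails for nonuniform rotation.

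Nonuniform frames have recently been analysed for scalar fields [13]. For spinors there is a further difficulty: a speed limit does not bound the spin term, which can even invert the local mass [14]. Constructions of the vacuum on stationary spacetimes take the absence of zero modes as a hypothesis [15]. We know of no earlier gap estimate for general differential rotation.

The closest mathematical results concern the Dirac–Coulomb operator [16–18]. With the Mashhoon coupling and a constant speed $v$, the sector of angular momentum $j$ is a planar Coulomb problem of strength $vj$, whose known ground state energy is $m/\gamma$. We borrow from [16] the idea of splitting spinors into two classes on which the energy has opposite signs. Our splitting depends on position and is chosen to cancel the shear.

The aim of this paper is to replace the local formula of [3] by an exact statement about the spectrum, valid for all rotation laws and for both couplings:

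$$|E|\ \ge\ m\sqrt{1-v^2},\qquad v=\sup r|\Omega|<1 .\tag{2}$$

We use $\hbar=c=1$, signature $(+,-,-,-)$ and a mass $m>0$. Tetrad indices are $a,b,c=0,1,2,3$. The index $A=1,3$ refers to $r,z$ and is summed when repeated. We write $\beta=\gamma^0$ and $\alpha_i=\gamma^0\gamma^i$.

Section 2 derives the Hamiltonian, proves the bound and examines its sharpness. Section 3 discusses the results.

## 2. The derivation of the energy bound

### The tetrad and the Hamiltonian

Consider the coframe

$$\vartheta^0=N\,dt,\qquad \vartheta^1=NB\,dr,\qquad \vartheta^2=NR\,(d\phi+\Omega\,dt),\qquad \vartheta^3=NB\,dz ,\tag{3}$$

where $N,B,R,\Omega$ depend on $r$ and $z$. We assume throughout that:

- $N$ is smooth and positive on $\mathbb R^3$;
- the optical metric $B^2(dr^2+dz^2)+R^2d\phi^2$ is smooth and complete on $\mathbb R^3$;
- $\Omega$ is locally Lipschitz, and the rotation speed $w=R\Omega$ obeys $|w|\le1$.

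The Killing field $\partial_t$ has squared norm $N^2(1-w^2)$. We call $N=B=1$, $R=r$ the *flat case*. For constant $\Omega$ the flat-case metric is Minkowski space in rotating coordinates. For variable $\Omega$ it is a curved spacetime with flat slices, of the type studied in [19].

The axial torsion of (3) is the three-form

$$T=\vartheta_a\wedge d\vartheta^a=-R\,\vartheta^2\wedge d\Omega\wedge\vartheta^0 .$$

Let $e_a$ be the dual frame. Replacing each $\vartheta^a$ in $T$ by $\gamma^a$ gives $\hat T=-R\,e_A(\Omega)\,\gamma^2\gamma^A\gamma^0$. We study the Dirac equation

$$\Big[i\gamma^a\big(e_a+\tfrac12\operatorname{div}e_a\big)+\tfrac{i\lambda}{4}\hat T-m\Big]\psi=0,\qquad 0\le\lambda\le1 .\tag{4}$$

For $\lambda=0$ this is minimal coupling to the parallel connection of (3), with the symmetrized Lagrangian. For $\lambda=1$ it is the equation of general relativity (compare [20]). Indeed, the trace of the Levi-Civita connection gives the divergence term, and its totally antisymmetric part is $\omega_{ab}\wedge\vartheta^a\wedge\vartheta^b=T$.

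Put $\Psi=N^{3/2}BR^{1/2}\psi$, so that the conserved norm is $\int|\Psi|^2dr\,d\phi\,dz$. Multiplying (4) by $N\gamma^0$ gives $i\partial_t\Psi=H\Psi$, with

$$H=-iB^{-1/2}\alpha_A\partial_AB^{-1/2}+\Big(\frac{\alpha_2}{R}-\Omega\Big)J+mN\beta+\frac{i\lambda R}{4B}\,\partial_A\Omega\;\alpha_A\alpha_2 .\tag{5}$$

Spinors are antiperiodic in this polar frame, and $J=-i\partial_\phi$ is the total angular momentum. In the flat case, with $\mathbf w=w\,\mathbf e_\phi$ and a Cartesian spin frame, Eq. (5) reads

$$H=\boldsymbol\alpha\cdot\mathbf P+\beta m-\Omega L_z-\Big[(1-\lambda)\,\Omega\,\mathbf e_z+\frac\lambda2\nabla\times\mathbf w\Big]\cdot\mathbf S .\tag{6}$$

Thus $\lambda=0$ gives the spin term proposed in [3], and $\lambda=1$ gives the spin-vorticity coupling. For constant $\Omega$ both reduce to the Hamiltonian of [2].

We use (3) because the boosted tetrad of [3] does not produce that spin term exactly. Its axial torsion is $-2(\operatorname{artanh}w)'\,\vartheta^0\wedge\vartheta^1\wedge\vartheta^2$. For the law (1) the corresponding rate is $\Omega_0/(1+2\Omega_0r)$, which agrees with $\Omega(r)$ only to leading order in $\Omega_0r$.

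The operator $H$ is essentially self-adjoint on smooth compactly supported spinors that vanish near the axis. The argument is standard [21]. In a Cartesian spin frame, $H$ is symmetric and of first order, with locally Lipschitz leading coefficients and locally bounded remaining ones. Its propagation speed in the optical metric is at most 2. Completeness therefore gives cutoffs $f_n\to1$ with $\|[H,f_n]\|\to0$, so compactly supported elements are dense in the domain of $H^*$. Friedrichs' lemma [22] approximates these by smooth ones in the graph norm. Finally, the axis is removed by logarithmic cutoffs, whose gradients tend to zero in $L^2$ on compact sets.

Hence $H=\bigoplus_jH_j$, where $j\in\mathbb Z+\frac12$ is the eigenvalue of $J$. The smooth compactly supported spinors on the half-plane $r>0$ form a core for $H_j$.

With two commuting sets of Pauli matrices $\tau_i,\sigma_i$, choose

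$$\beta=\tau_1,\qquad \alpha_2=\tau_3,\qquad \alpha_A=\tau_2\sigma_A .$$

Define $p=j/R$ and $s=\lambda w/2$. For a function $f$, write $\sigma\cdot\nabla f=B^{-1}\sigma_A\partial_Af$. Then

$$H_j=\begin{pmatrix}p(1-w)&mN-Q-D\\ mN-Q+D&-p(1+w)\end{pmatrix},\tag{7}$$

where

$$D=B^{-1/2}\sigma_A\partial_AB^{-1/2},\qquad Q=\tfrac12\big(\sigma\cdot\nabla s-s\,\sigma\cdot\nabla\ln R\big).$$

The operator $D$ is skew-symmetric, and $[D,f]=\sigma\cdot\nabla f$. Conjugation by $\tau_1\sigma_2$ maps $(j,\Omega)$ to $(-j,-\Omega)$.

### The bound

Let $m_0=m\inf N$. Let $K=\sup|\nabla R|$, with the gradient measured in the optical metric. In the flat case $m_0=m$ and $K=1$.

**Theorem 1.** *Let $0\le\lambda\le1$. In (a) and (b) assume $m_0>0$ and $|w|\le v$ with $0<v<1$, and put $\eta=\operatorname{artanh}v$, $\gamma=\cosh\eta$.*

*(a) If $\lambda=0$ or $K\le2|j|$, then $H_j$ has no spectrum in $(-m_0/\gamma,\,m_0/\gamma)$. In particular, (2) holds in the flat case.*

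*(b) If $K<\infty$, then $H_j$ has no spectrum in $(-\Delta_j,\Delta_j)$, where*

$$\Delta_j=\frac{m_0}{\cosh(\eta+\delta_j)},\qquad \sinh\delta_j=\frac{\lambda K\gamma v}{4|j|}.$$

*(c) If $|w|<1$ at every point, then zero is not an eigenvalue of $H$.*

Part (a) rests on the following inequality.

**Lemma.** *Let $0<v<1$, $0\le\lambda\le1$ and $s_0=\lambda v/2$. For $q>0$ define*

$$h(q)=\max\Big\{0,\ \eta-s_0+s_0\ln\frac{q}{\gamma v}\Big\},\tag{8}$$

*with the convention $qh'=s_0$ where $h>0$ and $qh'=0$ where $h=0$. If $|w|\le v$, $s=\lambda w/2$ and $u=h+s$, then*

$$F:=1-\frac{\cosh u}{\gamma}+q(\sinh u-w\cosh u)\ \ge\ q\,|s-qh'| .\tag{9}$$

*Proof.* Put $x=\ln(q/\gamma v)$. Since $|w|\ge2|s|$, we have

$$|w|\cosh s\ge\sinh|s|+|s| .\tag{10}$$

*Case $h=0$.* Here $\lambda>0$ and $x\le1-\eta/s_0\le1-2\eta/v$. Termwise comparison gives

$$\ln\gamma=\sum_{n\ge1}\frac{v^{2n}}{2n}\le\sum_{n\ge1}\frac{2v^{2n}}{2n+1}=\frac{2\eta}{v}-2 .$$

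Therefore $q\le v/e<3v/8$.

Now $u=s$. Using $\sinh s\ge s$ when $w\ge0$, and (10) when $w<0$, we find

$$F-q|s|\ge1-(\gamma^{-1}+qv)\cosh s .$$

The right side is nonnegative, because

$$\gamma^{-1}+qv\le1-\frac{v^2}{2}+\frac{3v^2}{8}\le e^{-v^2/8},\qquad \cosh s\le e^{s^2/2}\le e^{v^2/8}.$$

*Case $h>0$.* We must show that

$$F-q(s_0-s)=1-\frac{\cosh u}{\gamma}-qf(w)-qs_0\ \ge\ 0,\qquad f(w):=w\cosh u-\sinh u-s .$$

At fixed $q$, the function $\cosh u$ is largest at $w=v$. The same is true of $f$. Indeed, for $w\ge0$,

$$f'(w)=\Big(1-\frac\lambda2\Big)\cosh u+\frac\lambda2\,(w\sinh u-1)\ge1-\lambda\ge0,$$

and by (10),

$$f(w)-f(-w)=2\cosh h\,(w\cosh s-\sinh s)-2s\ge0 .$$

It is therefore enough to prove $F\ge0$ at $w=v$. There $u=\eta+\delta$ with $\delta=s_0x$, and

$$F=1-\cosh\delta+v(e^x-1)\sinh\delta=\sinh\delta\,\Big[v(e^x-1)-\tanh\frac\delta2\Big].\tag{11}$$

If $\delta=0$, then $F=0$. If $\delta>0$, the bracket is at least $vx-\delta/2\ge0$.

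If $\delta<0$, put $d=-\delta$ and $y=-x$. Then $d\le vy/2$, and $h>0$ gives $d<\eta$. We need $\tanh(d/2)\le v(1-e^{-y})$.

For $y\le1$ this follows from $v(1-e^{-y})\ge vy/2\ge d$. For $y\ge1$ we have $1+\cosh d\le\sinh y+\cosh y=e^y$, and so

$$\tanh\frac d2=\tanh d\,\Big(1-\frac1{1+\cosh d}\Big)\le v(1-e^{-y}).$$

This proves the lemma. ∎

*Proof of Theorem 1.* By the symmetry noted after (7), we may take $j>0$.

For (a) and (b), put $q=p/m_0$ and $\kappa=K/(2j)$. Let $h(q)$ be a locally Lipschitz function, to be chosen below, and put $u_\pm=h\pm s$. Consider spinors of the two forms

$$\Psi_+=\begin{pmatrix}e^{u_+/2}\chi\\ e^{-u_+/2}\chi\end{pmatrix},\qquad \Psi_-=\begin{pmatrix}e^{-u_-/2}\chi\\ -e^{u_-/2}\chi\end{pmatrix},\tag{12}$$

where $\chi$ is a compactly supported Lipschitz two-spinor on the half-plane.

Insert $\Psi_+$ in (7). Since $\operatorname{Re}\langle\chi,D\chi\rangle=0$, the off-diagonal entries contribute

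$$2\big\langle\chi,\ \big(mN-Q+\tfrac12\sigma\cdot\nabla u_+\big)\chi\big\rangle .$$

The gradient of $s$ cancels from this expression. Since $\nabla h=-qh'\,\nabla\ln R$ almost everywhere,

$$-Q+\tfrac12\sigma\cdot\nabla u_+=\tfrac12(s-qh')\,\sigma\cdot\nabla\ln R .$$

The norm of this matrix is at most $\kappa p\,|s-qh'|$. For $\Psi_-$, the off-diagonal entries contribute

$$-2\big\langle\chi,\ \big(mN+\tfrac12(s+qh')\,\sigma\cdot\nabla\ln R\big)\chi\big\rangle .$$

Adding the diagonal entries, we obtain for any real $\Delta$

$$\big\langle\Psi_\pm,(\pm H_j-\Delta)\Psi_\pm\big\rangle\ge2m_0\int G(\pm w)\,|\chi|^2\,dr\,dz .\tag{13}$$

Here, with $s=\lambda w/2$ and $u=h+s$,

$$G(w)=1-\frac{\Delta}{m_0}\cosh u+q(\sinh u-w\cosh u)-\kappa q\,|s-qh'| .$$

For (a), take $h$ from (8) and $\Delta=m_0/\gamma$. If $\kappa\le1$, the lemma gives $G\ge0$ for all $|w|\le v$. If $\lambda=0$, then $s=h'=0$. The term containing $\nabla R$ is then absent, and again $G\ge0$.

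For (b), take the constant $h=\eta-s_0+\delta_j\ge0$ and $\Delta=\Delta_j$. Then $|u|\le\eta+\delta_j$, so the first two terms of $G$ have a nonnegative sum. Since $\operatorname{artanh}w-\lambda w/2$ increases with $w$,

$$\sinh u-w\cosh u=\sqrt{1-w^2}\,\sinh(u-\operatorname{artanh}w)\ge\frac{\sinh\delta_j}{\gamma}=\kappa s_0\ge\kappa|s| .$$

Thus $G\ge0$ in this case as well.

The two coefficient vectors in (12) have determinant $-2\cosh h\ne0$. Every $\Psi$ in the core is therefore a unique sum $\Psi_++\Psi_-$, with independent two-spinors $\chi$ in the two terms. Because $H_j$ is symmetric, the cross terms cancel in the next expression, and (13) gives

$$\begin{aligned}\operatorname{Re}\langle\Psi_+-\Psi_-,H_j\Psi\rangle&=\langle\Psi_+,H_j\Psi_+\rangle-\langle\Psi_-,H_j\Psi_-\rangle\\&\ge\Delta\big(\|\Psi_+\|^2+\|\Psi_-\|^2\big)\\&\ge\Delta\,\|\Psi_+-\Psi_-\|\,\|\Psi\| .\end{aligned}$$

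The last step uses the parallelogram law. If $\Psi\ne0$, then $\Psi_+\ne\Psi_-$, and hence $\|H_j\Psi\|\ge\Delta\|\Psi\|$. This inequality extends from the core to the whole domain. The spectral theorem gives (a) and (b).

For (c), the off-diagonal entries of (7) drop out of $\operatorname{Re}\langle\tau_3\Psi,H_j\Psi\rangle$. On the core we get

$$\int p\,(1-|w|)\,|\Psi|^2\,dr\,dz\le\operatorname{Re}\langle\tau_3\Psi,H_j\Psi\rangle\le\|\Psi\|\,\|H_j\Psi\| .$$

By Fatou's lemma the outer inequality holds on the whole domain. Thus $H_j\Psi=0$ implies $\Psi=0$. ∎

### Sharpness

**Theorem 2.** *In the flat case, suppose that $|w|\le v$ with $0<v\le1$, and that $w\to v$ as $r\to\infty$, uniformly in $z$. Then for every $\lambda\in[0,1]$,*

$$\operatorname{spec}H=\big\{E\in\mathbb R:\ |E|\ge m\sqrt{1-v^2}\big\}.$$

*Proof.* Theorem 1 excludes all other values of $E$. To show that these values occur, put $\Lambda=e^{(s-s_0)\tau_3/2}$ with $s_0=\lambda v/2$. From (7),

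$$\Lambda(H_j-E)\Lambda=-i\tau_2D+\Big(m+\frac{s\,\sigma_1}{2r}\Big)\tau_1+\big[p(\tau_3-w)-E\big]\Lambda^2 .$$

Fix a real number $P$ and choose half-integers $j_n$ with $j_n/n^2\to P$. On the squares $|r-n^2|<n$, $|z|<n$, the terms without derivatives converge uniformly to

$$m\tau_1+P\tau_3-vP-E .$$

This matrix has a null vector when $E=\pm\sqrt{m^2+P^2}-vP$. Multiply that vector by a cutoff adapted to the square, whose gradient is $O(1/n)$, and then by $\Lambda$. The resulting spinors satisfy $\|(H-E)\Psi_n\|/\|\Psi_n\|\to0$, so $E\in\operatorname{spec}H$.

As $P$ varies, the closure of the set of these energies is the stated set. ∎

### Zhang's rotation law

For the law (1), $w<1$ everywhere but $w\to1$ at infinity. By Theorems 1(c) and 2, the spectrum is the whole real line and there is no zero mode. For the coupling of [3] we can say how the gap disappears.

**Theorem 3.** *Take the flat case with $\lambda=0$ and the law (1), with $\Omega_0>0$. Let $g_j$ be the distance from zero to $\operatorname{spec}H_j$. Then*

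$$g_j\ge\sup_{0<v<1}\Big[m\sqrt{1-v^2}-|j|\,\Omega_0\big(1-\sqrt v\big)^2\Big]>0,\tag{14}$$

*and*

$$g_j\sim\frac34\Big(\frac{4m^4}{\Omega_0|j|}\Big)^{1/3}\qquad\text{as }|j|\to\infty .\tag{15}$$

*Proof.* Replace $w$ by $\min(w,v)$. Theorem 1 applies to the new operator, which differs from $H_j$ by multiplication by $j(w-v)_+/r$. Since $1/r=\Omega_0(1-w)/w$,

$$\frac{w-v}{r}=\Omega_0\Big(1+v-w-\frac vw\Big)\le\Omega_0\big(1-\sqrt v\big)^2 .$$

This proves the first inequality in (14). The bracket there is positive for $v$ close to 1.

For large $|j|$, choose $1-v=\epsilon$ with $\epsilon^{3/2}=\sqrt2\,m/(\Omega_0|j|)$. The bracket is then asymptotic to

$$m\sqrt{2\epsilon}-\tfrac14|j|\,\Omega_0\epsilon^2=\tfrac34\,m\sqrt{2\epsilon},$$

which is the right side of (15).

For the upper bound, note that the matrix $m\tau_1+p(\tau_3-w)$ has an eigenvalue of modulus

$$\varepsilon_j(r)=\sqrt{m^2+\frac{j^2}{r^2}}-\frac{|j|}{r+1/\Omega_0}.$$

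The corresponding unit eigenvector can be chosen with derivative $O(1/r)$, uniformly in $j$. Put $r_j=(4j^2/\Omega_0m^2)^{1/3}$ and take a square of side $|j|^{1/2}$ centred at $r=r_j$. On this square

$$\varepsilon_j(r)=\frac{m^2r}{2|j|}+\frac{|j|}{\Omega_0r^2}+O(|j|^{-1}),$$

which is uniformly asymptotic to the right side of (15). Cut off the eigenvector to the square. The derivative terms in $H_j$ then contribute $O(|j|^{-1/2})=o(|j|^{-1/3})$ relative to the norm. This gives the matching upper bound. ∎

### The role of the hypotheses

One might expect a gap whenever $\partial_t$ is uniformly timelike. This is false.

**Proposition 4.** *Let $\lambda=1$, $N=B=1$ and $0<v<1$. Zero can belong to the spectrum of every $H_j$ in each of the following situations:*

*(i) $|w|\le v$ and $K=\infty$;*

*(ii) $R=r$, and a radial flow is added by taking $\vartheta^1=dr+U(r)\,dt$, with $U^2+w^2\le v^2$.*

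*Proof.* The radial flow leaves $T$ unchanged and adds $-\frac12\{U,-i\partial_r\}$ to (5). Take smooth profiles that depend only on $r$, are trivial near the axis, and for large $r$ equal

$$\text{(i)}\quad R=re^{\cos kr},\quad w=v\sin kr,\quad U=0;$$

$$\text{(ii)}\quad w=\tfrac v2\sin kr,\quad U=\tfrac v4(1+\cos kr).$$

On $z$-independent spinors with $\sigma_1=1$, we have $H_j=H_\infty+O(1/r)$, where

$$H_\infty=\tfrac12\{\tau_2-U,-i\partial_r\}+(m-b)\,\tau_1 .$$

Here $b=\frac14(w'+vk\sin^2kr)$ in (i), and $b=\frac18vk\cos kr$ in (ii). With $C=(1-U\tau_2)^{-1/2}$,

$$CH_\infty C=-i\tau_2\partial_r+\mu\tau_1,\qquad \mu=\frac{m-b}{\sqrt{1-U^2}} .$$

So $H_\infty$ annihilates $C\,(e^{-\int\mu\,dr},0)^{\mathsf T}$. This solution is periodic when the mean value $\langle\mu\rangle$ vanishes.

In (i), $\langle\mu\rangle=0$ for $k=8m/v$. In (ii), put $\Gamma=(1-U^2)^{-1/2}$. Then

$$\langle\mu\rangle=m\langle\Gamma\rangle-\tfrac18vk\,\langle\Gamma\cos kr\rangle .$$

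Both averages on the right are independent of $k$. The second is positive, because $\Gamma$ increases with $\cos kr$. Hence $\langle\mu\rangle=0$ for some $k>0$.

In both cases, cutting off the periodic solution on large squares far from the axis gives $\|H_j\Psi_n\|/\|\Psi_n\|\to0$. ∎

## 3. Discussions and conclusions

In the flat case, the relativistic factor is the exact limit on what rotation can do to the mass gap. The orbital and spin couplings together lower a particle's energy by at most $m(1-1/\gamma)$. This holds for the Mashhoon coupling, for the spin-vorticity coupling, and for every mixture of the two.

As an example, take a rigid core matched to a constant speed, $\Omega=\min(\Omega_0,v/r)$. The local estimate $m-\Omega_0/2$ becomes negative for $\Omega_0>2m$. By Theorem 2, the true spectrum is $|E|\ge m/\gamma$ for every $\Omega_0$.

No level enters this gap as $\Omega$ is scaled up from zero. In the Fock space defined by the spectral projections of $H$, a particle–antiparticle pair therefore has energy at least $2m/\gamma$. This extends the absence of level crossing found for rigid rotation inside a wall [10–12] to nonuniform rotation in unbounded space.

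The law (1) is a borderline case. It keeps every observer slower than light and admits no zero mode, but it leaves no uniform gap. With the coupling of [3], the gap in the sector $j$ closes as $|j|^{-1/3}$.

Theorem 1 also applies to rotating stars without an ergoregion, and the condition $K=1$ is mild there. Consider a spherical background with areal radius $\varrho$, polar angle $\theta$ and mass function $\mathcal M\ge0$, carrying any frame dragging $\Omega$. Then $R=\varrho\sin\theta/N$ and

$$|\nabla R|^2=\cos^2\theta+\Big(1-\frac{2\mathcal M}{\varrho}\Big)\Big(1-\frac{\varrho N'}{N}\Big)^2\sin^2\theta .$$

Thus $K=1$ whenever $0\le\varrho N'/N\le2$. This includes every star with $N'\ge0$ and no photon sphere.

The results have three limits.

- They concern a free field and circular flows. Proposition 4 shows that a radial flow cannot be admitted, and that for $\lambda=1$ some control of $\nabla R$ is needed.
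- The operator $H$ is the conserved energy on the stationary background (3). If (6) is used for nonuniformly rotating observers in Minkowski space, the same spectral statements hold, but $H$ is then not conserved by the inertial dynamics.
- For variable $N$, we do not claim that $m_0/\gamma$ is optimal for each metric. Whether it can be raised, for $\lambda=1$, to the classical value $m\inf\big(N\sqrt{1-w^2}\big)$ is left open.
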